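# Large Monodromy Kernels from a Single Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlson and Toledo proved that the monodromy representation of the family of smooth hypersurfaces of degree $d\ge 3$ and dimension $n$ has large kernel, unless $(d,n)$ is $(3,0)$ or $(3,1)$. We give a short proof which uses neither arithmeticity nor superrigidity. A singularity of type $A_{2d-2}$ supplies an element of the kernel that is detected by a cyclic cover. Linear algebra then shows that the kernel maps onto a Zariski-dense subgroup of an indefinite projective unitary group.

## 1. Introduction

Let $F(x_0,\dots,x_{n+1})$ be a form of degree $d\ge3$, and let $X_F\subset\mathbb P^{n+1}$ be its zero locus. Such forms make up a vector space $\mathbb C^{N+1}$. Those with $X_F$ singular fill out an irreducible hypersurface $\widetilde\Delta$, the cone over the discriminant $\Delta\subset\mathbb P^N$. The group
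$$\Phi=\pi_1(\mathbb P^N-\Delta)$$
acts on the primitive middle cohomology of a smooth hypersurface $X$ of the family. We write $\rho$ for this representation and $K$ for its kernel.

A group is called *large* if it has a homomorphism with Zariski-dense image into a noncompact semisimple real algebraic group. The main result of Carlson and Toledo [2] is the following.

**1.1. Theorem.** *If $d\ge3$ and $(d,n)\ne(3,0),(3,1)$, then $K$ is large.*

In the two excluded cases $K$ is finite [2]. The case $n=0$ is classical, and in positive dimension we prove a more precise statement.

**1.2. Theorem.** *If $d\ge3$, $n\ge1$ and $(d,n)\ne(3,1)$, there is a homomorphism $\tau:\Phi\to PU(r,s)$, with $r,s\ge1$, such that $\tau(K)$ is Zariski-dense.*

The homomorphism $\tau$ is due to Carlson and Toledo. It comes from cyclic covers of $\mathbb P^{n+1}$ branched along $X$, and they showed that its image is generated by complex reflections. To prove density they use a theorem of Deligne, a unitary analogue of it, and the derivative of the period map. To prove that the second representation does not factor through $\rho$, they use Beauville's arithmeticity theorem (which rests on work of Ebeling and Janssen), bounds on real and complex ranks, and Margulis superrigidity.

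For plane curves, Salter [6] proved the stronger result that even the monodromy into the mapping class group has large kernel. He evaluates the representation of [2] on a kernel element found by Wajnryb, and he uses the determination of the topological monodromy group to place that element in $\Phi$.

We keep the covers of [2] and, like Salter, test them on an explicit element. Ours is a power of one loop around one singular hypersurface, and its eigenvalues can be read off in every dimension. Density is proved by splitting a Lie algebra under conjugation by a reflection, a device taken from Beukers and Heckman [1, Proposition 6.4]. Besides textbook material, we quote two classical computations: Pham's description of the Milnor fiber of a sum of powers, and the Hodge decomposition of the Fermat hypersurface. No result of [2] or [6] is assumed.

## 2. Outline of the proof

Suppose first that $n=0$ and $d\ge4$. Then $K$ is the fundamental group of the space of ordered $d$-tuples of distinct points of $\mathbb P^1$. The cross-ratio of the first four points maps $K$ to $\pi_1(\mathbb P^1-\{0,1,\infty\})$. This map is onto, as one sees by moving the fourth point and holding the others fixed. The target is isomorphic to the level two congruence subgroup of $PSL(2,\mathbb Z)$, which is Zariski-dense in $PSL(2,\mathbb R)$. So $K$ is large.

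It remains to prove Theorem 1.2, and **we assume its hypotheses from now on**. Thus $n\ge1$ and $d\ge3$, and either $d\ge4$ or $n\ge2$. Homology has complex coefficients.

Put $\widetilde\Phi=\pi_1(\mathbb C^{N+1}-\widetilde\Delta)$. This group maps onto $\Phi$, and the kernel is generated by the loop $e^{i\theta}F$, $0\le\theta\le2\pi$. A *meridian* is a small positively oriented loop around a smooth point of $\widetilde\Delta$, joined to the base point by a path. The meridians generate $\widetilde\Phi$ because $\mathbb C^{N+1}$ is simply connected. They are all conjugate because $\widetilde\Delta$ is irreducible (see [8, Chapters 2 and 3]).

Over $\mathbb C^{N+1}-\widetilde\Delta$ we have the family of smooth hypersurfaces
$$Y_F:\quad F(x)+y^d=0$$
in $\mathbb P^{n+2}$, with the automorphism $\sigma:y\mapsto e^{2\pi i/d}y$. Let $Y$ be the fiber over the base point. For a $d$-th root of unity $\zeta\ne\pm1$, set
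$$V=\{v\in H_{n+1}(Y):\sigma_*v=\zeta v\}.$$
The intersection pairing gives a nondegenerate hermitian form $h(v,w)=i^{n+1}(v,\bar w)$ on $H_{n+1}(Y)$. The eigenspaces of $\sigma_*$ are mutually orthogonal, so $h$ is nondegenerate on $V$. Monodromy therefore defines a representation
$$\rho':\widetilde\Phi\longrightarrow U(V).$$

Along the loop $e^{i\theta}F$ the family is trivialized by $y\mapsto e^{i\theta/d}y$, so this loop acts on $V$ as the scalar $\zeta$. This has two consequences. The group $\rho'(\widetilde\Phi)$ fixes no nonzero vector, and $\rho'$ descends to a homomorphism
$$\tau:\Phi\longrightarrow PU(V).$$

By a *complex reflection* with eigenvalue $\lambda\ne1$ we mean a unitary map $1+(\lambda-1)e$, where $e$ is the orthogonal projection onto a line on which $h$ is nonzero. We shall prove the following two statements.

**2.1. Criterion.** *Let $V$ be a finite-dimensional space with a nondegenerate indefinite hermitian form. Let $\Gamma\subset U(V)$ be generated by the $\Gamma$-conjugates of one complex reflection with eigenvalue $\lambda\ne\pm1$, and suppose that $\Gamma$ fixes no nonzero vector. Then every nontrivial normal subgroup of the image $P\Gamma\subset PU(V)$ is Zariski-dense in $PU(V)$.*

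**2.2. Technical points.**

1. *One can choose $\zeta\neq\pm1$ so that $h$ is indefinite on $V$.*
2. *A meridian acts on $V$ as a complex reflection with eigenvalue $(-1)^{n+1}\zeta$.*
3. *Some $\kappa\in\widetilde\Phi$ acts trivially on $H_n(X)$ and does not act on $V$ as a scalar.*

These imply Theorem 1.2. By points 1 and 2 the criterion applies to $\Gamma=\rho'(\widetilde\Phi)$. The subgroup $\tau(K)$ is normal in $P\Gamma=\tau(\Phi)$, and by point 3 it is nontrivial. Hence it is Zariski-dense in $PU(V)\cong PU(r,s)$.

The criterion is proved in Section 3, and the three points in Sections 4, 5 and 6.

## 3. Zariski density

We prove Criterion 2.1. Write the given reflection as $1+(\lambda-1)e_0$, where
$$e_0(v)=\frac{h(v,\delta)}{h(\delta,\delta)}\,\delta ,$$
and let $\mathcal P$ be the set of $\Gamma$-conjugates of $e_0$. A vector orthogonal to the orbit $\Gamma\delta$ is fixed by all the generating reflections. So $\Gamma\delta$ spans $V$.

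Call a complex subspace $E\subset\operatorname{End}V$ *stable* if it is invariant under conjugation by $\Gamma$. For $e\in\mathcal P$ and $f=1-e$, any endomorphism decomposes as
$$A=eAf+fAe+(eAe+fAf).$$
Conjugation by $1+(\lambda-1)e$ multiplies the three summands by $\lambda$, $\lambda^{-1}$ and $1$. These numbers are distinct, since $\lambda\ne\pm1$. Consequently,
$$\text{if $E$ is stable and $A\in E$, then $eAf\in E$ and $fAe\in E$.}\tag{3.1}$$

*Step 1: $\mathcal P$ spans $\operatorname{End}V$.* The span $E$ of $\mathcal P$ is stable. Let $A\in E$ and $e\in\mathcal P$. Since $e$ has rank one, $eAe$ is a multiple of $e$. By (3.1), both $eA=eAf+eAe$ and $Ae=fAe+eAe$ lie in $E$. Thus $E$ is closed under left and right multiplication by the generating reflections and their inverses, hence by $\Gamma$. In particular it contains $g_1e_0g_2^{-1}$ for all $g_1,g_2\in\Gamma$. Up to a constant these are the maps
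$$v\mapsto h(v,g_2\delta)\,g_1\delta,$$
and they span $\operatorname{End}V$ because $\Gamma\delta$ spans $V$.

*Step 2: $P\Gamma$ is infinite.* Otherwise $\mathcal P$ is finite. The sum of its elements commutes with $\Gamma$, hence with $\mathcal P$, and by Step 1 it is a scalar $c$. Taking traces shows that $c>0$. Then
$$c\,h(v,v)=\sum_{e\in\mathcal P}h(ev,v)\qquad\text{for all }v\in V.$$
Each term on the right has the form $|h(v,g\delta)|^2/h(\delta,\delta)$. So $h(v,v)$ never changes sign, contrary to hypothesis.

*Step 3: density.* The Zariski closure of $P\Gamma$ is an infinite Lie group with finitely many components, so its Lie algebra $\mathfrak g\subset\mathfrak{su}(V)$ is nonzero. The complexification $\mathfrak g_{\mathbb C}\subset\mathfrak{sl}(V)$ is stable. By (3.1) it contains
$$[e,A]=eAf-fAe$$
whenever $A\in\mathfrak g_{\mathbb C}$ and $e\in\mathcal P$. By Step 1 it is therefore an ideal, and so it is all of $\mathfrak{sl}(V)$. As $PU(V)$ is connected, $P\Gamma$ is Zariski-dense.

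It follows that the Zariski closure of a normal subgroup of $P\Gamma$ is normal in $PU(V)$. The latter is a connected simple Lie group with trivial center, so this closure is trivial or the whole group. ∎

## 4. Signature and dimension of the eigenspaces

The signature and dimension of $V$ do not depend on the base point, so we may take $Y$ to be the Fermat hypersurface $x_0^d+\dots+x_{n+1}^d+y^d=0$. We use the following description of its cohomology ([7, Theorem I], or the residue calculus of [3]).

*The primitive part of $H^{n+1}(Y)$ is a direct sum of lines $L_a$, one for each tuple $a=(a_0,\dots,a_{n+2})$ with $1\le a_\nu\le d-1$ and $\sum a_\nu\equiv0 \pmod d$. The automorphism that multiplies the coordinates by $d$-th roots of unity $\xi_\nu$ acts on $L_a$ by $\prod\xi_\nu^{a_\nu}$. The line $L_a$ has Hodge type $(n+1-q,q)$, where $(q+1)d=\sum a_\nu$.*

**4.1. Proposition.** *For a suitable $\zeta\ne\pm1$ the form $h$ is indefinite on $V$. For every $\zeta\ne\pm1$ we have $\dim V>2d-2$.*

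**Proof.** Write $\zeta=e^{2\pi ij/d}$. Poincaré duality identifies $V$ with the $\bar\zeta$-eigenspace of $\sigma^*$. This eigenspace is primitive because $\sigma$ fixes the hyperplane class, so it is the sum of the $L_a$ with $a_{n+2}\equiv-j$. Thus $V$ has a basis indexed by the tuples
$$(a_0,\dots,a_{n+1})\in\{1,\dots,d-1\}^{n+2},\qquad a_0+\dots+a_{n+1}\equiv j\pmod d.\tag{4.1}$$

Since $d\ge3$, we can choose $j\in\{n+2,n+3\}$ so that $d$ does not divide $2j$. Then $\zeta\ne\pm1$. A sum of $n+2$ integers between $1$ and $d-1$ can take any value from $n+2$ to $(n+2)(d-1)$. Both $j$ and $j+d$ lie in this range, because
$$(n+2)(d-1)-(n+3+d)=(n+1)(d-2)-3\ge0 .$$
So $V$ contains two lines $L_a$ whose values of $q$ differ by one. By the Hodge–Riemann relations, $h$ has opposite signs on them.

For any $\zeta\neq\pm1$, the number of tuples (4.1) is
$$\dim V=\frac1d\sum_{\eta^d=1}\eta^{-j}(\eta+\dots+\eta^{d-1})^{n+2}=\frac{(d-1)^{n+2}-(-1)^n}{d}.$$
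Our hypotheses give $(d-1)^{n+1}\ge2d+1$. Hence $d\dim V\ge(2d+1)(d-1)-1>d(2d-2)$. ∎

## 5. Complex reflections and local monodromy

Say that a form $F_0$ has *type $A_{k-1}$* if $X_{F_0}$ has exactly one singular point $P$, and near $P$
$$F_0/x_0^d=u_0^k+u_1^2+\dots+u_n^2$$
in suitable holomorphic coordinates $u_\nu$. Here the homogeneous coordinates are chosen so that $x_0(P)\neq0$. For small $t\ne0$ the form $F_t=F_0-tx_0^d$ defines a smooth hypersurface. Let $\gamma\in\widetilde\Phi$ be a small positive circle $|t|=\epsilon$, joined to the base point by any path. Put
$$S=\{(-1)^n\xi:\ \xi^k=1,\ \xi\ne1\}.$$

**5.1. Proposition.**

*(a) If $1\notin S$, then $\gamma$ acts diagonalizably on $H_n(X)$. Each element of $S$ is a simple eigenvalue, and the remaining eigenvalues equal $1$.*

*(b) If $1\notin\zeta S$, the same holds for the action on $V$, with $\zeta S$ in place of $S$.*

We use Pham's theorem ([5]; see also [4, §9]).

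*Let $M$ be the Milnor fiber of $z_0^{b_0}+\dots+z_m^{b_m}$, where $m\ge1$ and all $b_\nu\ge2$. Let $\sigma_\nu$ multiply $z_\nu$ by $e^{2\pi i/b_\nu}$. Then $H_m(M)$ has a basis of common eigenvectors of the $\sigma_\nu$, with one vector for each tuple of eigenvalues $(\xi_0,\dots,\xi_m)$ satisfying $\xi_\nu^{b_\nu}=1$ and $\xi_\nu\ne1$. The local monodromy is $T_M=\sigma_0\cdots\sigma_m$.*

**Proof of the proposition.** Let $Z_t$ be either $X_{F_t}$ or $Y_{F_t}$, and let $m$ be its dimension. In both cases $Z_0$ has a single singular point, near which the family is
$$u_0^k+u_1^2+\dots+u_n^2=t\qquad\text{or}\qquad u_0^k+u_1^2+\dots+u_n^2+y^d=t .$$
Let $M\subset Z_\epsilon$ be the Milnor fiber, cut out by a small ball in these coordinates. In case (a) put $H=H_m(Z_\epsilon)$ and $W=H_m(M)$. In case (b) let $H$ and $W$ be the $\zeta$-eigenspaces of $\sigma_*$ in these two groups.

By Pham's theorem, $T_M$ is diagonalizable on $W$, with simple eigenvalues forming the set $S$ in case (a) and $\zeta S$ in case (b). By hypothesis, then, $T_M-1$ is invertible on $W$.

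Outside the ball the family is smoothly trivial over the whole $t$-disk. So the monodromy $T$ is induced by a diffeomorphism $\varphi$ of $Z_\epsilon$ which is the identity outside the interior of $M$. In case (b) we construct $\varphi$ from $\sigma$-invariant vector fields, so that it commutes with $\sigma$. For a cycle $c$, the difference $\varphi(c)-c$ is a cycle in $M$, and this defines the variation map $\operatorname{var}:H\to W$. If $\iota:W\to H$ is induced by inclusion, then
$$T-1=\iota\circ\operatorname{var},\qquad T_M-1=\operatorname{var}\circ\,\iota .$$
Since $T_M-1$ is invertible, $\iota$ is injective and $H=\iota(W)\oplus\ker(\operatorname{var})$. The map $T$ acts as $T_M$ on the first summand and as the identity on the second. ∎

A general point $F_0$ of $\widetilde\Delta$ has type $A_1$, and the tangent hyperplane to $\widetilde\Delta$ there consists of the forms vanishing at $P$ [8, Chapter 2]. So the line $F_t$ is transverse to $\widetilde\Delta$, and $\gamma$ is a meridian. In this case $\zeta S$ consists of the single number $\lambda=(-1)^{n+1}\zeta\neq\pm1$. By (b), the unitary map $\rho'(\gamma)$ has $\lambda$ as a simple eigenvalue and fixes a complementary hyperplane. The two eigenspaces are orthogonal, so $\rho'(\gamma)$ is a complex reflection. This proves point 2.

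## 6. An element of the kernel

The singularity we need is obtained from high-order contact with a conic, as in the classical quartic $(y-x^2)^2+xy^3=0$.

**6.1. Lemma.** *There is a form of degree $d$ and type $A_{2d-2}$.*

**Proof.** Let $Q=x_0x_2-x_1^2$, and consider the linear system of forms
$$F_0=a\,x_1x_2^{d-1}+b\,x_2^d+QR+\sum_{\nu=3}^{n+1}C_\nu x_\nu^2,\qquad
R=\begin{cases}BQ&\text{if }d\ge4,\\ c\,x_3&\text{if }d=3.\end{cases}$$
Here $a,b,c$ are constants, $B$ is any form of degree $d-4$, and the $C_\nu$ are any forms of degree $d-2$. When $d=3$ we have $n\geq2$, so the variable $x_3$ exists. Take $F_0$ to be a general member.

The base locus lies in the line $x_2=\dots=x_{n+1}=0$, on which $Q=-x_1^2$. For $d\ge4$ it is therefore the single point $P=[1:0:\dots:0]$. For $d=3$ it is the whole line, but on that line $\partial F_0/\partial x_3=-cx_1^2$ vanishes only at $P$. In both cases Bertini's theorem shows that $X_{F_0}$ is smooth away from $P$.

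Now set $x_0=1$, and use $x_1$ and $w=(Q,x_3,\dots,x_{n+1})$ as coordinates at $P$. Substituting $x_2=x_1^2+Q$ gives
$$F_0=a\,x_1^{2d-1}+b\,x_1^{2d}+O(x_1^{2d-3})\,Q+(\text{terms of order at least two in }w).$$
At $x_1=0$ the quadratic part in $w$ is
$$B(P)Q^2+\sum C_\nu(P)x_\nu^2\qquad\text{or}\qquad c\,Qx_3+\sum C_\nu(P)x_\nu^2,$$
which is nondegenerate for general coefficients. Hence, for small $x_1$, the function $w\mapsto F_0(x_1,w)$ has a unique critical point near $0$, and this point is $O(x_1^{2d-3})$. The critical value is
$$\psi(x_1)=a\,x_1^{2d-1}+b\,x_1^{2d}+O(x_1^{4d-6}).$$
Since $4d-6\ge2d$ and $a\ne0$, the function $\psi$ vanishes to order exactly $2d-1$. The Morse lemma with parameter $x_1$ gives $F_0=\psi(x_1)+u_1^2+\dots+u_n^2$. Finally, take $u_0$ to be a $(2d-1)$-th root of $\psi$. ∎

We can now prove point 3. Let $k=2d-1$, let $\gamma$ be the loop attached to a form of type $A_{k-1}$, and put
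$$\kappa=\gamma^{2k}.$$
The numbers $\pm1$ and $\pm\zeta$ are $2d$-th roots of unity, and $k$ is prime to $2d$. So none of them is a nontrivial $k$-th root of unity. Therefore neither $S$ nor $\zeta S$ contains $1$, and both parts of Proposition 5.1 apply.

Every element of $S$ has $2k$-th power equal to $1$, so $\kappa$ acts trivially on $H_n(X)$. On $V$, it has the eigenvalue
$$\zeta^{2k}=\zeta^{-2}\ne1$$
with multiplicity $2d-2$, and the eigenvalue $1$ with multiplicity $\dim V-(2d-2)$. The second multiplicity is positive by Proposition 4.1. Thus $\rho'(\kappa)$ is not a scalar. This completes the proof of Theorems 1.2 and 1.1. ∎

## 7. Remarks and open questions

**(A) Even dimensions.** When $n$ is even, Section 6 and the dimension count can be omitted. A meridian acts on $H_n(X)$ with order two, by Proposition 5.1(a). Its square acts on $V$ as a complex reflection with eigenvalue $\zeta^2\neq1$, and so can serve as $\kappa$.

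**(B) Normal closures.** The proof shows that the normal subgroup of $\Phi$ generated by the image of $\kappa$ is already large. It does not say how much of $K$ arises in this way. Is $K$, up to finite index, normally generated by powers of local monodromies of isolated singularities?
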